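\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{Spectral flow per unit volume and entire solutions of strongly indefinite elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study strongly indefinite elliptic systems on $\R^N$ with periodic, almost periodic or random coefficients. If the linearisation at infinity is invertible, then a non-vanishing spectral flow per unit volume between zero and infinity almost surely forces a non-trivial bounded solution. No sign condition, symmetry or spectral gap at zero is needed, and the hypothesis can be checked from the coefficients. Without a gap, neither existence nor bifurcation is forced. For $N\geq2$ we remove all non-trivial bounded solutions along any path of constant coefficient systems that carries a continuous family of plane waves. For $N=1$ we construct a smooth limit periodic perturbation of the harmonic oscillator without any bifurcation point.
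\end{abstract}

\section{Introduction}
Let $N\in\mathbb{N}$ and let $H:\R^N\times\R^2\to\R$ be twice continuously differentiable in the second variable, with $\nabla H(x,0)=0$. We ask when the linear data of
\begin{equation}\label{ham}
\left\{\begin{aligned}
-\Delta u&=H'_v(x,u,v)&&\text{in }\R^N,\\
-\Delta v&=H'_u(x,u,v)&&\text{in }\R^N
\end{aligned}\right.
\end{equation}
force a bounded solution other than $0$. It costs nothing to treat the more general systems
\begin{equation}\label{sys}
-T\Delta z=\nabla H(x,z),\qquad z:\R^N\to\R^m,
\end{equation}
where $T$ is a symmetric matrix with $T^2=I$. We obtain \eqref{ham} for $T(u,v)=(v,u)$, and scalar equations for $m=1$, $T=1$.

On a bounded domain there are two classical answers. By Fitzpatrick, Pejsachowicz and Recht \cite{FPR}, cf.\ also \cite{PW}, solutions bifurcate from $0$ if a path of linearisations has non-zero spectral flow. By Amann and Zehnder \cite{AZ}, a non-trivial solution exists if the linearisations at zero and at infinity have different relative Morse indices, under non-resonance assumptions. Waterstraat \cite{W} turned the first principle into criteria on the coefficients of \eqref{ham}, which extend results of Szulkin \cite{Sz}. The recent version for several parameters \cite{W2} again concerns Fredholm operators.

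If the coefficients on $\R^N$ are recurrent, then the Fredholm property is lost as soon as the linearisation is not invertible, and infinitely many modes cross zero. The known existence results for such problems are mainly of two kinds. Some assume a spectral gap at zero and a sign condition on the nonlinearity, e.g.\ \cite{LS,SZ,Pa}. Others work inside the essential spectrum by a limiting absorption principle, which is available for constant and certain periodic linear parts, e.g.\ \cite{Gu,EW,Ma1,Ma2}. Our aim is to find out what the spectral flow itself still implies when it is counted per unit volume.

Our main result, Theorem \ref{main}, is an Amann--Zehnder theorem for stationary ergodic coefficients. If the linearisation at infinity is invertible and the spectral flow per unit volume does not vanish, then almost every realisation of \eqref{sys} has a bounded solution of positive mean square. The linearisation at zero may lie anywhere in the essential spectrum, whatever its spectral type. Theorem \ref{coeff} gives two criteria in terms of the coefficients, one by comparison and one by averaging. We know of no earlier existence theorem in this generality.

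We then show that a gap is indispensable. For $N\geq2$, any two constant linear parts that admit plane waves can be joined by a limit periodic Hamiltonian without non-trivial bounded solutions (Theorem \ref{liouville}). Likewise, no path that carries a continuous family of plane waves forces bifurcation, however large its spectral flow (Theorem \ref{nobif}). The nonlinearities in these two theorems are only $C^2$ at the origin, and the second one depends on the parameter. For Hamiltonian systems on the line, Theorem \ref{ode} has neither restriction. Thus Krasnosel'skii's bifurcation theorem fails for smooth limit periodic perturbations, although it holds for all periodic ones.

One natural question remains open here: does a path with \emph{invertible endpoints} and non-zero spectral flow per unit volume force bifurcation for every nonlinearity? We prove this only for Hamiltonians that are homogeneous of degree two (Corollary \ref{homog}).

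Several of our tools have earlier sources. The spectral flow per unit volume is a relative of the rotation number \cite{JM} and of the type II spectral flow \cite{Ph}, and Lemma \ref{trace} is the spectral averaging formula of Birman and Solomyak \cite{BS}. Morse theory per unit volume was studied on lattices by Bertelson and Gromov \cite{BG}. The index bounds that we use go back to Lazer and Solimini \cite{LaS}. Section \ref{sec:non} relies on the test function method \cite{MP}, and Section \ref{sec:ode} on the classical description of a slow passage through resonance by Fresnel integrals.

We proceed as follows. Section \ref{sec:sf} introduces the spectral flow per unit volume and contains the existence theorem. In Section \ref{sec:index} we compute and estimate this invariant. Section \ref{sec:non} deals with non-existence for $N\geq2$, and Section \ref{sec:ode} with the case $N=1$. An appendix collects three standard lemmas.

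\section{Spectral flow per unit volume and existence for \eqref{sys}}\label{sec:sf}
Let $X$ be a compact metric space with a continuous action $\tau$ of $\R^N$ and an ergodic invariant probability measure $\mathbb{P}$. The hull of an almost periodic function is an example. For a function $A$ on $X$ we write $A_\omega(x)=A(\tau_x\omega)$. We consider
\begin{equation}\label{erg}
-T\Delta z=\nabla H(\tau_x\omega,z)\quad\text{in }\R^N,\qquad\omega\in X,
\end{equation}
where $\nabla$ and $D^2$ refer to the variable $z$. Solutions are understood in $W^{2,p}_{loc}$ for all $p<\infty$. For a bounded symmetric matrix function $V$, let $L_V=-T\Delta-V$, which is selfadjoint in $L^2(\R^N,\R^m)$ with domain $H^2$. Our assumptions are:
\begin{itemize}
\item[(A1)] $H$, $\nabla H$ and $D^2H$ are continuous on $X\times\R^m$, $D^2H$ is bounded, and $H(\omega,0)=0$, $\nabla H(\omega,0)=0$. We set $A_0(\omega)=D^2H(\omega,0)$.
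\item[(A2)] There is a continuous symmetric matrix function $A_\infty$ on $X$ such that $G=H-\frac12\langle A_\infty z,z\rangle$ satisfies $\nabla G=o(|z|)$ as $|z|\to\infty$, uniformly in $\omega$.
\item[(A3)] There is $\gamma>0$ such that no operator $L_{(A_\infty)_\omega}$ has spectrum in $(-\gamma,\gamma)$.
\end{itemize}

We begin with perturbations of compact support. Let $A$ and $B$ be bounded, continuous and symmetric, let $L_A$ have no spectrum in $(-\gamma,\gamma)$, and let $B$ have compact support. Then the spectrum of $L_{A+B}$ in $(-\gamma,\gamma)$ is discrete. For $E\in(-\gamma,\gamma)$ outside this spectrum, the quadratic forms of $L_A-(1-t)B-E$, $t\in[0,1]$, define a path of bounded selfadjoint Fredholm operators on $H^1$ with invertible endpoints. We denote its spectral flow \cite{FPR} by $\sfl(A,B,E)$. In finite dimensions this would be the Morse index of $L_{A+B}-E$ minus that of $L_A-E$. It is non-decreasing in $B$ by the comparison principle \cite[\S7]{PW}. It is also non-decreasing in $E$, since by homotopy invariance its increments count the eigenvalues of $L_{A+B}$.

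For $\varphi\in C_c^\infty(-\gamma,\gamma)$, let $k^V_\varphi(x,y)$ be the integral kernel of $\varphi(L_V)$. For $A,B$ not necessarily of compact support we put
\[\theta_\varphi(A,B)=\int_0^1\tr\big(B(0)\,k^{A+tB}_\varphi(0,0)\big)\,dt.\]
By Lemma \ref{kernel}, $\theta_\varphi$ is bounded on bounded sets and continuous under bounded, locally uniform convergence.

\begin{lemma}\label{trace}
If $B$ has compact support, then
\[\int\varphi(E)\sfl(A,B,E)\,dE=\int_{\R^N}\theta_\varphi\big(A(\cdot+x),B(\cdot+x)\big)\,dx.\]
\end{lemma}
\begin{proof}
By analytic perturbation theory, the eigenvalues of $L_{A+tB}$ in the support of $\varphi$ lie on finitely many analytic arcs $E_j(t)$. The normalised eigenfunctions $\psi_j(t)$ satisfy $E_j'=-\langle B\psi_j,\psi_j\rangle$. For almost every $E$ all crossings are regular, and $\sfl(A,B,E)$ is the sum of $-\sgn E_j'(t)$ over the solutions of $E_j(t)=E$, cf.\ \cite{RS}. Hence the left hand side equals
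\[-\sum_j\int\varphi(E_j)E_j'\,dt=\int_0^1\sum_j\varphi(E_j)\langle B\psi_j,\psi_j\rangle\,dt=\int_0^1\!\!\int_{\R^N}\tr\big(B(x)k_\varphi^{A+tB}(x,x)\big)\,dx\,dt.\qedhere\]
\end{proof}

Let now $Y$ be any compact metric space with a continuous action of $\R^N$. Let $A,B$ be continuous symmetric matrix functions on $Y$ such that all $L_{A_y}$ have the gap $(-\gamma,\gamma)$. We set $Q_R=[-R,R]^N$ and choose uniformly Lipschitz functions $0\leq\chi_R\leq1$ which equal $1$ on $Q_R$ and vanish outside $Q_{R+1}$. The translates of the pairs $(A_y,\chi_RB_y)$ are bounded and equicontinuous, so $\theta_\varphi$ is uniformly continuous on them. Therefore Lemma \ref{trace} yields
\begin{equation}\label{limit}
\frac1{|Q_R|}\int\varphi(E)\sfl(A_y,\chi_RB_y,E)\,dE=\frac1{|Q_R|}\int_{Q_R}\theta_\varphi(A_{\tau_xy},B_{\tau_xy})\,dx+o(1)
\end{equation}
as $R\to\infty$, uniformly in $y$. For an invariant probability measure $\nu$ on $Y$ we define
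\[s_\varphi(\nu,B)=\int_Y\theta_\varphi(A_y,B_y)\,d\nu,\qquad s^-(\nu,B)=\sup_\varphi s_\varphi(\nu,B),\qquad s^+(\nu,B)=\inf_\varphi s_\varphi(\nu,B).\]
Here $\varphi\geq0$ has integral $1$. It is supported in $(-\gamma,0)$ for the supremum and in $(0,\gamma)$ for the infimum. Integrating \eqref{limit} over $Y$ shows that $s^-\leq s^+$ and that both numbers are non-decreasing in $B$. They are the one-sided values at $E=0$ of the \emph{spectral flow per unit volume}.

For \eqref{erg} we take $Y=X$, $A=A_\infty$ and abbreviate $s^\pm=s^\pm(\mathbb{P},A_0-A_\infty)$. We say that the spectral flow per unit volume \emph{does not vanish} if $s^->0$ or $s^+<0$.

\begin{theorem}\label{main}
Let (A1)--(A3) hold. If the spectral flow per unit volume does not vanish, then for $\mathbb{P}$-almost every $\omega$ the system \eqref{erg} has a bounded solution $z$ such that
\begin{equation}\label{mean}
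\lim_{R\to\infty}\frac1{|Q_R|}\int_{Q_R}|z|^2\,dx>0.
\end{equation}
\end{theorem}

\begin{proof}
By the ergodic theorem we can fix $\omega$ such that the averages of $\delta_{\tau_x\omega}$ over $Q_R$ converge weakly to $\mathbb{P}$. Let $A=(A_\infty)_\omega$ and $L=L_A$.

\emph{Step 1.} We claim that for every $R$ there is $z_R\in H^1$ with
\begin{equation}\label{cut}
Lz_R=\chi_R\nabla G(\tau_x\omega,z_R)
\end{equation}
such that $B_R=\chi_RD^2G(\tau_x\omega,z_R)$ satisfies
\begin{equation}\label{signs}
\sfl(A,B_R,E)\leq0\ \text{ for }E<0,\qquad\sfl(A,B_R,E)\geq0\ \text{ for }E>0.
\end{equation}
We equip $H^1$ with the equivalent norm $\||L|^{1/2}z\|_{L^2}$ and put $J=\sgn L$. The solutions of \eqref{cut} are the critical points of the $C^2$ functional
\[f(z)=\tfrac12\langle Jz,z\rangle-g(z),\qquad g(z)=\int\chi_RG(\tau_x\omega,z)\,dx.\]
By (A2), $\nabla g(z)=o(\|z\|)$. By (A1), all Hessians of $g$ are dominated by the compact form $C\int\chi_R|w|^2$. Hence there is a $J$-invariant subspace $F$ of finite dimension such that their restrictions to $F^\perp$ have norm at most $\frac12$.

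Let $P$ be the orthogonal projection onto $F^\perp$. For $y\in F$ the equation $w=JP\nabla g(y+w)$ has a unique solution $w(y)$, which is $C^1$ and $o(\|y\|)$. The function $\psi(y)=f(y+w(y))$ is $C^2$, we have $\nabla\psi(y)=Jy+o(\|y\|)$, and its critical points give those of $f$. Let $d$ be the Morse index of $J|_F$. By Lemma \ref{morse}, $\psi$ has a critical point $y$ whose Morse index $\mu$ and nullity $\mu_0$ satisfy $\mu\leq d\leq\mu+\mu_0$. We set $z_R=y+w(y)$.

For $t\in[0,1]$ and $|E|<\gamma/2$, the form of $L-tB_R-E$ is non-degenerate on $F^\perp$. Let $S(t,E)$ be its Schur complement on $F$. As the spectral flow is invariant under congruence \cite{FPR}, $\sfl(A,B_R,E)$ is the Morse index of $S(1,E)$ minus that of $S(0,E)$. Now $S(0,0)=J|_F$, $S(1,0)=D^2\psi(y)$, and $\partial_ES$ is negative definite. Thus the spectral flow is $\mu-d\leq0$ for small $E<0$ and $\mu+\mu_0-d\geq0$ for small $E>0$. Monotonicity in $E$ gives \eqref{signs}.

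\emph{Step 2.} Since $|\Delta z_R|\leq C|z_R|$, the function $z_R$ is bounded by \eqref{local}. Lemma \ref{linf} and (A2) give
\[\|z_R\|_\infty\leq C(\varepsilon\|z_R\|_\infty+C_\varepsilon)\]
for every $\varepsilon>0$, with constants independent of $R$. By interior estimates there is $M$ such that every $z_R$ belongs to the set $Z$ of functions that are bounded by $M$ and $M$-Lipschitz.

\emph{Step 3.} With the topology of locally uniform convergence on $Z$, the space $Y=X\times Z$ is compact and carries the translation action. Along a sequence $R\to\infty$, the measures
\[\nu_R=\frac1{|Q_R|}\int_{Q_R}\delta_{\tau_x(\omega,z_R)}\,dx\]
converge weakly to an invariant probability measure $\nu$, whose first marginal is $\mathbb{P}$. For each test function, the absolute value of the residual in the weak form of \eqref{erg} is continuous on $Y$, and its $\nu_R$-integral is $O(1/R)$. Hence $\nu$ is concentrated on the pairs $(\omega',z)$ such that $z$ solves \eqref{erg} for $\omega'$.

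Let $B(\omega',z)=D^2G(\omega',z(0))$. We apply \eqref{limit} at $y=(\omega,z_R)$ and obtain from \eqref{signs} that
\begin{equation}\label{zero}
s^-(\nu,B)\leq0\leq s^+(\nu,B).
\end{equation}
If $\nu$ were concentrated on $X\times\{0\}$, these two numbers would be $s^-$ and $s^+$, contrary to our assumption. So $\int|z(0)|^2d\nu>0$. By the ergodic theorem, \eqref{mean} holds on a Borel set of solutions of positive $\nu$-measure. Consequently, the set of all $\omega'$ that admit a solution in $Z$ with \eqref{mean} has positive $\mathbb{P}$-measure. This set is analytic, hence measurable, and it is invariant. Thus it has full measure.
\end{proof}

\section{Index and existence by comparison}\label{sec:index}
We call a constant symmetric matrix $A$ \emph{non-characteristic} if $\det(\rho T-A)\neq0$ for all $\rho\geq0$, which means that $L_A$ is invertible. We call it \emph{oscillatory} if this determinant vanishes for some $\rho>0$, which means that $L_Az=0$ has non-constant plane wave solutions. Every invertible $A$ is of exactly one of these two types. We define
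\[i(A)=\frac1{(2\pi)^N}\int_{\R^N}\big(\mu_{Morse}(|\xi|^2T-A)-\mu_{Morse}(T)\big)\,d\xi.\]
The integrand has compact support, and $|\xi|^2T-A$ is singular only on a null set. Hence $i$ is continuous. It is non-decreasing in $A$ and vanishes on non-characteristic matrices.

For the systems \eqref{ham} and $A=\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ we have $\det(\rho T-A)=ac-(\rho-b)^2$. So $A$ is non-characteristic if and only if $ac<0$, or $ac\geq0$ and $b+\sqrt{ac}<0$. Moreover, $i(A)=0$ for $ac\leq0$, and
\[i(A)=\sgn(a)\,\frac{\omega_N}{(2\pi)^N}\Big((b+\sqrt{ac})_+^{N/2}-(b-\sqrt{ac})_+^{N/2}\Big)\qquad\text{for }ac>0,\]
where $\omega_N$ is the volume of the unit ball. Up to sign, this is the index of \cite{Sz,W} with the sum over the Dirichlet eigenvalues replaced by an integral.

\begin{lemma}\label{const}
Let $A_0$ and $A_\infty$ be constant, and let $A_\infty$ be non-characteristic. Then
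\[\theta_\varphi(A_\infty,A_0-A_\infty)=\int\varphi(E)\,i(A_0+EI)\,dE,\]
and consequently $s^-=s^+=i(A_0)$.
\end{lemma}
\begin{proof}
For constant $V$ we have $k^V_\varphi(0,0)=(2\pi)^{-N}\int\varphi(|\xi|^2T-V)\,d\xi$. We apply the computation of Lemma \ref{trace} to the matrices $|\xi|^2T-A_\infty-t(A_0-A_\infty)$ and integrate over $\xi$. This gives the formula, as $i(A_\infty+EI)=0$ for $|E|<\gamma$. The last assertion holds because $i$ is continuous and monotone.
\end{proof}

\begin{theorem}\label{coeff}
Let (A1) and (A2) hold.
\begin{itemize}
\item[(i)] Let $A_\infty$ be constant and non-characteristic. Assume that there is a constant matrix $C$ such that either $i(C)>0$ and $A_0\geq C$ on $X$, or $i(C)<0$ and $A_0\leq C$ on $X$. Then \eqref{erg} almost surely has a bounded solution with \eqref{mean}.
\item[(ii)] Let $A_\infty(\omega)$ be non-characteristic for every $\omega$, and let
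\[\int_Xi(A_0(\omega))\,d\mathbb{P}\neq0.\]
Then, for every sufficiently small $\varepsilon>0$, the system $-\varepsilon^2T\Delta z=\nabla H(\tau_x\omega,z)$ almost surely has a bounded solution with \eqref{mean}.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By monotonicity and Lemma \ref{const}, either $s^-\geq i(C)>0$ or $s^+\leq i(C)<0$. Hence Theorem \ref{main} applies.

(ii) After rescaling, we have \eqref{erg} for the action $\tau_{\varepsilon x}$. By compactness there is $\gamma>0$ with $|(\rho T-A_\infty(\omega))w|\geq4\gamma|w|$ for all $\rho\geq0$, $\omega$ and $w$. Let $\sum_j\zeta_j^2=1$ be a partition of unity on cubes of size $\varepsilon^{-1/2}$. On each of them $A_\infty(\tau_{\varepsilon x}\omega)$ is constant up to $o(1)$. Freezing the coefficients, we obtain for the corresponding operator $L$
\[4\gamma\|z\|\leq\Big(\sum_j\|L(\zeta_jz)\|^2\Big)^{1/2}+o(1)\|z\|\leq\|Lz\|+o(1)\big(\|Lz\|+\|z\|\big).\]
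Thus (A3) holds for small $\varepsilon$. By the continuity of $\theta_\varphi$ and Lemma \ref{const},
\[s_\varphi(\mathbb{P},A_0-A_\infty)\longrightarrow\int_X\int\varphi(E)\,i(A_0(\omega)+EI)\,dE\,d\mathbb{P},\qquad\varepsilon\to0.\]
If $\varphi$ is supported close to $0$, on either side, this limit has the sign of $\int i(A_0)\,d\mathbb{P}$. So the spectral flow per unit volume does not vanish for small $\varepsilon$.
\end{proof}

\noindent For example, \eqref{ham} almost surely has a non-trivial bounded solution whenever $A_0$ is definite on $X$ and $A_\infty$ is constant with $ac<0$. In (ii) the coefficients of $A_0$ may change sign.

\section{Non-existence inside the essential spectrum}\label{sec:non}
We say that a function $H(x,z)$ with $H(x,0)=0$ and $\nabla H(x,0)=0$ is \emph{limit periodic} if it is a limit of $x$-periodic functions in the norm $\sup|D^2H|$. Its hull is the closure of its translates, and this is a space $X$ as in Section \ref{sec:sf}.

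Our constructions join homogeneous Hamiltonians by letting them vary slowly with the amplitude. Let $H^s(x,z)$, $s\in\R$, be continuous and positively homogeneous of degree two in $z$. We assume that it is $C^2$ in $(s,z)$ for $z\neq0$, and that these derivatives are bounded by a constant $C_0$ on $|z|=1$. We call the family \emph{rigid} if there is a continuous function $\eta>0$ such that
\begin{equation}\label{rigid}
\eta(s)\|z\|_\infty\leq\|h\|_\infty\quad\text{for all bounded }z,h\text{ with }-T\Delta z=\nabla H^s(x,z)+h.
\end{equation}

\begin{lemma}\label{slow}
Let $H^s$ be rigid. There is an increasing diffeomorphism $\sigma$ of $\R$, which depends only on $C_0$ and $\eta$ and satisfies $|\sigma'|,|\sigma''|\leq1$, such that \eqref{sys} has no non-trivial bounded solution for
\[H(x,z)=H^{\sigma(\log|z|)}(x,z).\]
\end{lemma}
\begin{proof}
We choose a smooth function $\rho$ with $0<\rho\leq\min\{1,\eta/(6C_0)\}$ and $|\rho'|\leq\frac12$, and solve $\sigma'=\rho(\sigma)$. Then $|\sigma''|\leq\sigma'/2$, and so $\sigma'(y-u)\leq e^{u/2}\sigma'(y)$ for $u\geq0$.

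Assume that a solution has supremum norm $r=e^y>0$, and put $s=\sigma(y)$. For $|z|=re^{-u}$ with $u\geq0$ we have
\[|\nabla H(x,z)-\nabla H^s(x,z)|\leq C_0re^{-u}\big(\sigma(y)-\sigma(y-u)+\sigma'(y-u)\big)\leq3C_0r\sigma'(y)\leq\tfrac12\eta(s)r.\]
Now \eqref{rigid} yields $r\leq r/2$, which is absurd.
\end{proof}

In what follows, $I=[0,1]$.

\begin{theorem}\label{nobif}
Let $N\geq2$ and $\varepsilon>0$. Let the symmetric matrices $A_\lambda$, the numbers $k_\lambda>0$ and the unit vectors $e_\lambda$ depend continuously on $\lambda\in I$ and satisfy $A_\lambda e_\lambda=k_\lambda^2Te_\lambda$. Then there is a norm continuous path of limit periodic functions $G_\lambda(x,z)$ such that $|D^2G_\lambda|\leq\varepsilon$, $D^2G_\lambda\to0$ uniformly as $z\to0$ and as $|z|\to\infty$, and
\[-T\Delta z=A_\lambda z+\nabla G_\lambda(x,z)\]
has no non-trivial bounded solution for any $\lambda\in I$. The same is true for every system in the hull. In particular, there is no bifurcation point.
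\end{theorem}

\begin{proof}
We drop the index $\lambda$. All constants are independent of $\lambda$, of $s$, and of the large number $\ell$ that we choose below.

\emph{Step 1: approximate plane waves.} Let $\psi\in C_c^\infty((-1,1)^N)$ satisfy $0\leq\psi\leq1$ and $\psi=1$ on $[-\frac12,\frac12]^N$. As $N\geq2$, we can choose pairwise non-parallel unit vectors $\xi_{j,n}$, indexed by $j\in(\Z/2)^N$ and $n\in\Z/2$. For $n\in\Z$ we set $\ell_n=2^{|n|}\ell$ and
\[\beta_n(x)=\sum_{j\in\Z^N}\psi(x/\ell_n-j)\cos\big(k\,\xi_{j,n}\cdot(x-\ell_nj)\big),\qquad\beta^s=\sum_{n\in\Z}\vartheta(s-n)\beta_n.\]
Here $0\leq\vartheta\in C_c^\infty(-1,1)$ and $\sum_n\vartheta(s-n)=1$. Note that $\beta_n$ has period $2\ell_n$ in each variable for every $\lambda$. With $\kappa=\kappa(s)=(\ell\cosh(s\log2))^{-1}$ we have
\begin{equation}\label{beta}
|\beta^s|+|\nabla\beta^s|\leq C,\qquad|(\Delta+k^2)\beta^s|\leq C\kappa.
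\end{equation}

Summands of $\beta_n$ with the same direction have disjoint supports. Thus on each unit cube $Q$, the function $\beta^s$ differs by at most $C\kappa$ from a sum
\[\sum_{j,n}a_{j,n}\cos(k\,\xi_{j,n}\cdot x+\phi_{j,n})\qquad\text{with }0\leq a_{j,n}\leq1,\quad\max a_{j,n}\geq\tfrac12.\]
These sums form a compact set of analytic functions, none of which vanishes identically. Hence for every $\alpha>0$ there is $\delta>0$ such that, for all large $\ell$ and all $Q$,
\begin{equation}\label{sub}
|\{x\in Q:|\beta^s(x)|\leq\delta\}|\leq\alpha.
\end{equation}

\emph{Step 2: rigidity.} The function $\Gamma(z)=\langle e,z\rangle|z|$ satisfies $\langle\nabla\Gamma(z),e\rangle\geq|z|$. We claim that
\begin{equation}\label{family}
H^s_\lambda(x,z)=\tfrac12\langle Az,z\rangle+\sqrt{\kappa(s)}\,\beta^s(x)\Gamma(z)
\end{equation}
is rigid for large $\ell$. Let $z,h$ be as in \eqref{rigid}, let $y\in\R^N$, and put
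\[h_0=\|h\|_\infty,\qquad w(x)=\exp\big(-\kappa\sqrt{1+|x-y|^2}\big),\qquad W=\int w|z|\,dx.\]
We test the equation with $\beta^swe$. Since $Ae=k^2Te$, the linear part contributes $-\int(\Delta+k^2)(\beta^sw)\langle Te,z\rangle$. Thus \eqref{beta} gives
\begin{equation}\label{test}
\sqrt\kappa\int(\beta^s)^2w|z|\,dx\leq C\kappa W+C\kappa^{-N}h_0.
\end{equation}
On the other hand, we sum \eqref{local} over a tiling by unit cubes and use \eqref{sub} to get
\[\int_{\{|\beta^s|\leq\delta\}}w|z|\,dx\leq\alpha\sum_Q\sup_Qw\,\sup_Q|z|\leq\alpha C_1(W+\kappa^{-N}h_0).\]
We fix $\alpha=1/(2C_1)$. Then the left hand side of \eqref{test} is at least $\frac12\delta^2\sqrt\kappa\,(W-\kappa^{-N}h_0)$. As $\kappa\leq1/\ell$, we obtain $W\leq C\kappa^{-N-1/2}h_0$ for large $\ell$. By \eqref{local}, the same bound holds for $|z(y)|$. This is \eqref{rigid}, with a function $\eta$ that does not depend on $\lambda$.

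\emph{Step 3.} We apply Lemma \ref{slow} with one $\sigma$ for all $\lambda$, and obtain
\[G=\sqrt{\kappa(s)}\,\beta^s(x)\Gamma(z),\qquad s=\sigma(\log|z|).\]
Its Hessian is bounded by $C\sqrt{\kappa(s)}$. So it is at most $\varepsilon$ for large $\ell$, and it tends to $0$ as $z\to0$ and as $|z|\to\infty$. On every shell $r\leq|z|\leq1/r$, the function $G$ is periodic in $x$ and continuous in $\lambda$. Cutting it off outside these shells shows that it is a norm continuous path of limit periodic functions. Finally, an element of the hull comes from a family that agrees with a translate of \eqref{family} on each bounded $s$-interval. This family is rigid with the same $\eta$, and so Lemma \ref{slow} applies to it as well.
\end{proof}

\noindent The theorem covers $-\Delta u=(1+\lambda)u$. It also covers the linear parts $A_\lambda=(1+\lambda)A$ of Szulkin's systems \cite{Sz} with $i(A)\neq0$, for which $i(A_\lambda)$ is strictly monotone. The nonlinearity cannot in general vanish to high order at $0$, since then the limiting absorption principle provides small solutions \cite{Gu,Ma2}.

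\begin{theorem}\label{liouville}
Let $N\geq2$ and let $A_0$, $A_\infty$ be oscillatory. There is a limit periodic $H$ that satisfies (A1) and (A2) with these matrices, such that no system in its hull has a non-trivial bounded solution.
\end{theorem}
\begin{proof}
We join wave numbers and null vectors of the two matrices by smooth paths $k_\lambda$ and $e_\lambda$, taking $e_\lambda=1$ if $m=1$. The symmetric solutions of $Ae_\lambda=k^2_\lambda Te_\lambda$ form an affine bundle over $I$, which has a smooth section from $A_0$ to $A_\infty$. Let $\lambda:\R\to I$ be smooth, with $\lambda(s)=0$ for $s\leq-1$ and $\lambda(s)=1$ for $s\geq1$. The family $H^s_{\lambda(s)}$ from \eqref{family} has bounded derivatives and is rigid. We conclude as in Step 3 above.
\end{proof}

\noindent Thus, for $N\geq2$ and a constant invertible matrix $A_\infty$, the condition $i(A_0)\neq i(A_\infty)$ forces a solution for all $A_0$ and $H$ \emph{if and only if} $A_\infty$ is non-characteristic.

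Lemma \ref{slow} also turns Theorem \ref{main} into a bifurcation theorem for homogeneous problems, such as those with jumping nonlinearities.

\begin{cor}\label{homog}
Let $H_\lambda(\omega,z)$, $\lambda\in I$, be positively homogeneous of degree two in $z$, and $C^2$ in $(\lambda,z)$ for $z\neq0$ with jointly continuous derivatives. Assume that $H_0=\frac12\langle A_0z,z\rangle$ and $H_1=\frac12\langle A_\infty z,z\rangle$, that (A3) holds, and that the spectral flow per unit volume does not vanish. Then there are $\lambda\in I$ and $\omega\in X$ for which a ray of bounded solutions of $-T\Delta z=\nabla H_\lambda(\tau_x\omega,z)$ emanates from $0$.
\end{cor}
\begin{proof}
Assume the contrary. Then \eqref{rigid} holds with a constant $\eta$ for all $H_\lambda$ and $\omega$. Otherwise there would be solutions $z_n$ of norm $1$ with $\|h_n\|_\infty\to0$. After a translation to a point where $|z_n|\geq\frac12$, a subsequence would converge to a non-trivial bounded solution. We now apply Lemma \ref{slow} to $H_{\lambda(s)}$, with $\lambda(s)$ as in the previous proof. The resulting Hamiltonian equals $H_0$ near $0$ and $H_1$ near infinity. It satisfies (A1)--(A3) and has no non-trivial bounded solution for any $\omega$, which contradicts Theorem \ref{main}.
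\end{proof}

\section{The case $N=1$}\label{sec:ode}
We finally consider the first order Hamiltonian systems
\begin{equation}\label{osc}
\dot z=i\lambda z+i\nabla K(t,z),\qquad z\in\C^4=\R^8,\quad\lambda\in\R,
\end{equation}
where $\nabla K(t,0)=0$ and $D^2K(t,0)=0$. On every circle, all crossings of the linearisation are definite and of the same sign. The spectral flow per unit length over $[\lambda_0,\lambda_1]$ has absolute value $4(\lambda_1-\lambda_0)/\pi$. If $K$ has period $P$, then subharmonic solutions bifurcate from every $\lambda\in\frac{2\pi}P\mathbb{Q}$ by \cite{Sz,FPR2}. So every real number is a bifurcation point of bounded solutions. This breaks down completely for limits of periodic functions.

\begin{theorem}\label{ode}
There are numbers $d_n>0$ and a function $K\in C^\infty(\R\times\C^4)$ with the following properties. It vanishes to infinite order at $z=0$. On $\R\times\{|z|\leq1\}$ it is a uniform limit, with all derivatives, of $t$-periodic functions. If $|\lambda|\leq n$, then $z=0$ is the only solution of \eqref{osc} on $\R$ with $\sup|z|\leq d_n$, and the same holds for every system in the hull. In particular, \eqref{osc} has no bifurcation point.
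\end{theorem}

We need a weak force that resonates with all frequencies in a given interval. Let
\[\gamma(\tau)=c\int_{-\infty}^\tau e^{i\sigma^2/2}\,d\sigma,\qquad\tau\in[-\infty,\infty],\]
be the Cornu spiral, normalised by $|\gamma(\infty)|=4$, and let $D$ be its diameter. For $0\leq a<b\leq\infty$, the substitution $u=\sigma^2/2$ shows that $e^{-ia^2/2}\int_a^be^{i\sigma^2/2}d\sigma$ has positive imaginary part. As the integrand is even, $\gamma$ is injective. By compactness, a subarc has small diameter whenever its endpoints are close.

\begin{lemma}\label{chirp}
Let $n\in\mathbb{N}$ and $d,\delta>0$. There are $S>0$ and $b\in C_c^\infty((0,S),\C)$ with $\|b\|_{C^n}\leq\delta$ such that the following holds for every $|\lambda|\leq n$. There are $\phi\in\R$ and an increasing affine function $\tau$ with
\[\Big|\int_0^te^{-i\lambda s}b(s)\,ds-e^{i\phi}d\,\gamma(\tau(t))\Big|\leq\delta\quad\text{for }t\in[0,S],\qquad\Big|\int_0^Se^{-i\lambda s}b(s)\,ds\Big|\geq3d.\]
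\end{lemma}
\begin{proof}
Let $\psi\in C_c^\infty(\R)$ equal $1$ on $[-n-1,n+1]$, and set $b(t)=cd\,\varepsilon\psi(\varepsilon^2t)e^{i\varepsilon^2t^2/2}$. Each derivative of $b$ is $O(\varepsilon)$, and
\[\int_{-\infty}^te^{-i\lambda s}b(s)\,ds=cd\,e^{-i\lambda^2/(2\varepsilon^2)}\int_{-\infty}^{\varepsilon t-\lambda/\varepsilon}\psi(\lambda+\varepsilon\sigma)e^{i\sigma^2/2}\,d\sigma.\]
We have $\psi(\lambda+\varepsilon\sigma)=1$ for $|\sigma|\leq1/\varepsilon$. Hence an integration by parts shows that omitting $\psi$ causes an error $O(\varepsilon)$, uniformly in $t$ and $\lambda$. We take $\varepsilon$ small and translate $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ode}]
\emph{Construction.} We put $d_1=d_2=1$ and $r_n=(D+1)d_{n+2}$. Here $d_{n+2}$ is chosen inductively so small that $100r_n\leq d_{n+1}$ and
\begin{equation}\label{arc}
\begin{gathered}
\text{every subarc of }d_n\gamma\text{ or }d_{n+1}\gamma\text{ whose endpoints are at most }20r_n\text{ apart}\\
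\text{has diameter at most }d_{n+1}/2.
\end{gathered}
\end{equation}
Let $b_n$ and $S_n$ be given by Lemma \ref{chirp} for $n$, $d_n$ and a number $\delta_n\leq r_n/10$ that we specify below. Set $a_1=0$ and $a_{n+1}=a_n+S_n$, and choose integers $P_n\geq a_{n+2}$ such that $P_n$ divides $P_{n+1}$.

We call $lP_n+[a_n,a_{n+1}]$, $l\in\Z$, the \emph{pulses of stage $n$}. Each of them has a \emph{direction} $j(n,l)$, which alternates with $l$ between $1$ and $2$ if $n$ is odd, and between $3$ and $4$ if $n$ is even. Pulses of consecutive stages do not overlap. Between two successive pulses of stage $n$ there is at most one pulse of stage $n+1$, and it begins where the first of them ends.

Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. We define
\[K=\sum_{n\geq1}K_n,\qquad K_n(t,z)=\chi(|z|/r_n)\sum_{l\in\Z}\operatorname{Im}\big(b_n(t-lP_n-a_n)\,\overline{z_{j(n,l)}}\big).\]
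During a pulse of direction $j$, the vector field $i\nabla K_n$ has three properties. It vanishes for $|z|\leq r_n$. It is the force $b_n(t-lP_n-a_n)$ in the $j$-th coordinate for $|z|\geq2r_n$. It preserves $|z_p|$ for all $p\neq j$, because $K_n$ is invariant under rotations of $z_p$.

We have $|\nabla K_n|\leq C\|b_n\|_\infty$, and $P_{n-2}$ can be fixed before $b_n$ is chosen. Hence we can take $\delta_n$ so small that $K_n$ has $C^n$-norm at most $2^{-n}$ on $\R\times\{|z|\leq n\}$ and that
\begin{equation}\label{rest}
P_n\sum_{p\geq n+2}\sup|\nabla K_p|\leq r_n/10\qquad\text{for all }n.
\end{equation}
Then $K$ has the asserted regularity, flatness and limit periodicity.

\emph{Isolation.} Let $|\lambda|\leq n$ and let $z$ be a solution with $\sup|z|\leq d_n$. We show that $\sup|z|\leq d_{n+1}$. By induction this gives $z=0$. Put $\zeta=e^{-i\lambda t}z$. As $r_{n-2}>d_n$, the stages up to $n-2$ vanish along $z$. By \eqref{rest}, the stages from $n+2$ on contribute at most $r_n/10$ on any time interval of length $P_n$.

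(a) Consider a pulse of stage $n$ and direction $j$. If $|z|\geq2r_n$ throughout, then $\zeta$ changes by at least $3d_n-r_n/10>2d_n$, which is impossible. So $|z|<2r_n$ at some instant of the pulse. Consequently, the vector $(z_p)_{p\neq j}$ has norm at most $3r_n$ at both of its ends.

(b) Consider two successive pulses of stage $n$, with directions $j\neq j'$. The stages $n\pm1$ use the other two directions. Hence $|z_j|$ and $|z_{j'}|$ change by at most $r_n/10$ between these pulses. Together with (a), this shows that $|z|\leq5r_n$ at both ends of every pulse of stage $n$.

(c) We follow $z$ from the end of a pulse of stage $n$ to the beginning of the next one. As long as $|z|\leq r_{n-1}$, the stage $n-1$ vanishes. During the possible pulse of stage $n+1$, on any interval where $|z|\geq2r_{n+1}$, this stage changes $\zeta$ by at most $Dd_{n+1}+2\delta_{n+1}$. Therefore
\[|z|\leq6r_n+Dd_{n+1}<(D+1)d_{n+1}=r_{n-1},\]
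and so the stage $n-1$ vanishes all the way. Going backwards from the next pulse of stage $n$, we see from (b) that $|z|\leq6r_n$ outside the interiors of the pulses of stages $n$ and $n+1$.

(d) Let $(t_1,t_2)$ be a maximal interval on which $|z|>6r_n$. By (c) it lies in a single pulse of stage $n$ or $n+1$, and $|z(t_1)|=|z(t_2)|=6r_n$. On this interval, $\zeta-\zeta(t_1)$ differs by at most $r_n$ from the increment along a rotated subarc of $d_n\gamma$ or $d_{n+1}\gamma$. The endpoints of this subarc are at most $13r_n$ apart. By \eqref{arc},
\[|z|\leq7r_n+d_{n+1}/2\leq d_{n+1}\quad\text{on }(t_1,t_2).\]
This proves our claim.

Finally, in an element of the hull the first $n+1$ stages are a common translate of ours, and the others satisfy \eqref{rest}. So the argument applies to it without change.
\end{proof}

\appendix
\section{Kernels, uniform estimates and Morse indices}
We have used several times that $|\Delta z|\leq C(|z|+h_0)$ on $\R^N$, for a constant $h_0\geq0$, implies
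\begin{equation}\label{local}
\sup_Q|z|\leq C'\Big(\int_{3Q}|z|\,dx+h_0\Big)
\end{equation}
for every unit cube $Q$. This follows from Kato's inequality and the local boundedness of subsolutions.

\begin{lemma}\label{kernel}
Let $\varphi\in C_c^\infty(\R)$. The operator $\varphi(L_V)$ has a bounded Lipschitz kernel, with bounds that depend on $V$ only through $\|V\|_\infty$. If $V_n\to V$ boundedly and locally uniformly, then the kernels converge locally uniformly.
\end{lemma}
\begin{proof}
Let $\|f\|_{L^2}=1$ and $u_j=L_V^j\varphi(L_V)f$. These functions are bounded in $L^2$ by $\sup|E^j\varphi(E)|$, and $\Delta u_j=-T(u_{j+1}+Vu_j)$. Finitely many applications of the interior $L^p$-estimates and Sobolev's inequality give $\|u_0\|_{C^1}\leq C$. Thus $f\mapsto(\varphi(L_V)f)(x)$ is represented by $L^2$-functions that are bounded and Lipschitz in $x$. We write $\varphi=\varphi\varphi_1$ with $\varphi_1\in C_c^\infty(\R)$. Then the kernel is a scalar product of two such functions, which proves the first assertion.

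For the second, $L_{V_n}\to L_V$ in the strong resolvent sense. Hence the kernels converge as distributions, and so locally uniformly by the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{lemma}\label{linf}
If $L_V$ has no spectrum in $(-\gamma,\gamma)$, then $\|z\|_\infty\leq C\|L_Vz\|_\infty$ whenever $z$ and $L_Vz$ are bounded. The constant depends only on $N$, $m$, $\gamma$ and $\|V\|_\infty$.
\end{lemma}
\begin{proof}
For $w=\exp(-\kappa\sqrt{1+|x-y|^2})$ and $\kappa\leq1$ we have
\[\|wz\|_{H^2}\leq C\|L_V(wz)\|_{L^2}\leq C\|wL_Vz\|_{L^2}+C\kappa\|wz\|_{H^1}.\]
For a fixed small $\kappa$ the last term can be absorbed. Now \eqref{local} bounds $|z(y)|$.
\end{proof}

\begin{lemma}\label{morse}
Let $J$ be an invertible symmetric matrix of Morse index $d$, and let $\psi$ be a $C^2$ function with $\nabla\psi(y)=Jy+o(|y|)$ as $|y|\to\infty$. Then $\psi$ has a critical point whose Morse index $\mu$ and nullity $\mu_0$ satisfy $\mu\leq d\leq\mu+\mu_0$.
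\end{lemma}
\begin{proof}
By Sard's theorem, $\psi-\langle v,\cdot\rangle$ is a Morse function for almost every $v$. For $|v|\leq1$, a fixed product of large balls in the positive and negative spaces of $J$ is an isolating block for its gradient flow. The Conley index of this block is a $d$-sphere, cf.\ \cite{AZ}. By the Morse inequalities, it contains a critical point of index $d$. Any limit of these points for $v\to0$ has the asserted property.
\end{proof}

\end{document}
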